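\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TT}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eb}{\overline{e}}
\newcommand{\exend}{\hfill\rule{0.65em}{0.65em}}

\title{A short proof of the hook-length determinant for mobile posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garver, Grosser, Matherne, and Morales counted the linear extensions of a mobile poset by a determinant of reciprocal hook products. We give a short proof that starts from the definitions. The determinant comes from repeating one row operation. Its entries come from the Peterson--Proctor formula for $d$-complete posets, which the original argument quotes and which we prove. The main device is to treat at once all functions that satisfy the linear relations among hook lengths, including the constant function $1$.
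\end{abstract}

\maketitle

\section{Introduction}

Computing the number $e(\cP)$ of linear extensions of a finite poset $\cP$ is $\#P$-complete \cite{BW}, so closed formulas can be expected only for special families. Two well-known examples are MacMahon's determinant for ribbons \cite{Mac} and the Peterson--Proctor product for $d$-complete posets \cite{Pro14}. Garver, Grosser, Matherne, and Morales \cite{GGMM} found one formula that contains both. The purpose of this paper is to prove it more simply, and without assuming either special case.

\subsection{Products and determinants of hook lengths}

Rooted trees, Young diagrams, and shifted Young diagrams are all $d$-complete. Each element $p$ of a $d$-complete poset $\cP$ has a \emph{hook length} $h_\cP(p)$, and if $\#\cP=n$, then
\begin{equation}\label{eq:hook}
e(\cP)=\frac{n!}{\prod_{p\in\cP}h_\cP(p)}.
\end{equation}
A \emph{mobile poset} is a ribbon with any number of $d$-complete posets hung below it and at most one attached above it. Reversing certain edges of the ribbon, the \emph{path folds}, gives an array of posets $\cP_{i,j}$ (see Section~\ref{sec:mobile}). The main theorem of \cite{GGMM} is the following.

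\begin{TT}
Let $\cP$ be a mobile poset with $n$ elements and $k$ path folds. Then each $\cP_{i,j}$ is a connected $d$-complete poset, and
\[
e(\cP)=n!\cdot\det(M_{i,j})_{0\le i,j\le k},\qquad
M_{i,j}=\begin{cases}0&\text{if } j<i-1,\\ 1&\text{if } j=i-1,\\ 1/\prod_{p\in\cP_{i,j}}h_{\cP_{i,j}}(p)&\text{if } j\ge i.\end{cases}
\]
\end{TT}

The proof in \cite{GGMM} writes $e(\cP)$ as an alternating sum over the $2^k$ sets of folds, organizes the terms by component trees and path orders, and recognizes a determinant through a lemma of Stanley \cite[Example 2.2.4]{EC1}. It then quotes Proctor's result on slant sums \cite[Proposition B]{Pro99a} and formula \eqref{eq:hook}. Park \cite{Park} later gave a different, positive formula for mobile posets.

We replace the alternating sum and its analysis by one observation: a step of Gaussian elimination undoes a fold. A reader who grants the two quoted results needs only Lemma~\ref{lem:det} and the paragraph proving Theorem~\ref{thm:main}.

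\subsection{The hook-length formula}

The case $k=0$ of the theorem is equivalent to \eqref{eq:hook}, and most of the difficulty lies there, so we prove the two quoted results as well. The Lie-theoretic proof of \eqref{eq:hook} by Peterson and Proctor is outlined in \cite{Pro14}. Kim and Yoo \cite{KY} use Proctor's classification, $q$-integrals, and computer calculations. Naruse and Okada \cite{NO} use equivariant $K$-theory.

The simplest proof we know of, and the closest to ours, is by Nguyen, Vulakh, and Woodruff \cite{NVW}. They extend to $d$-complete posets the volume-preserving map of Pak \cite{Pak}, which toggles along diagonals; see also Hopkins \cite{Hop} and, for minuscule posets, Garver, Patrias, and Thomas \cite{GPT}. We use the same toggles, and our Lemmas~\ref{lem:local} and~\ref{lem:N} are known facts \cite{Pro99a,Pro99b}, \cite[Section 3]{NVW}.

Our simplification is in the step that \cite{NVW} identifies as the main technical one: matching the map with the hook lengths. We do not track hooks as the poset changes. Instead we fix an arbitrary \emph{additive} function, meaning one that satisfies the linear relations among hook lengths. Such a function stays additive when a minimal element is deleted, so the induction closes except for one nonnegative integer error term. This integer is the same for all additive functions, and the constant function $1$ shows that it is less than $1$.

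\subsection*{Outline}

Section~\ref{sec:prelim} contains the definitions and one lemma on $d$-complete posets. Section~\ref{sec:det} produces the determinant, and Section~\ref{sec:hook} proves \eqref{eq:hook}. Section~\ref{sec:mobile} combines the two, and Section~\ref{sec:final} has some closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets and random labels}

All posets are finite, and $p\lessdot q$ means that $q$ covers $p$. Put $\eb(\cP):=e(\cP)/(\#\cP)!$. If the elements of $\cP$ receive independent labels from one continuous distribution, then $\eb(\cP)$ is the probability that the labeling is order-preserving. It is also the probability that the labeling is order-reversing.

\subsection{\texorpdfstring{$d$}{d}-complete posets}

A \emph{double-tailed diamond} consists of two incomparable \emph{sides}, a nonempty chain above both (the \emph{neck}), and a chain of the same size below both (the \emph{tail}). A \emph{$d$-interval} of $\cP$ is an interval isomorphic to a double-tailed diamond. It is a \emph{diamond} if it has four elements, and it is \emph{long} otherwise. A \emph{$d^-$-set} is a convex subset isomorphic to a double-tailed diamond without its maximum.

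\begin{definition}[see \cite{PS,NO}]
A poset is \emph{$d$-complete} if the following hold.
\begin{itemize}
\item[(D1)] Every $d^-$-set is obtained from a $d$-interval by deleting the maximum.
\item[(D2)] The maximum of a $d$-interval covers nothing outside that interval.
\item[(D3)] No two $d^-$-sets differ only in their minimum elements.
\end{itemize}
\end{definition}

By (D1), any two elements covering $v$ are the sides of a diamond with minimum $v$. We call an element a \emph{top} if it is the maximum of a $d$-interval or, equivalently, lies in the neck of one. By (D2), a top covers no minimal element of $\cP$.

The \emph{inner pair} $a,b$ of a $d$-interval $[v,u]$ consists of its two elements that cover $v$ or are covered by $u$. In a diamond these are the sides. In a long interval we name them so that $v\lessdot a$ and $b\lessdot u$; then $[a,b]$ is a $d$-interval with the same sides.

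\begin{lemma}\label{lem:local}
Let $[v,u]$ be a $d$-interval in a $d$-complete poset. Then
\begin{itemize}
\item[(a)] it contains every element that covers $v$;
\item[(b)] it is the only $d$-interval with maximum $u$;
\item[(c)] it is the only $d$-interval with minimum $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Each part is by induction on the size of $[v,u]$.

(a) Suppose there are three elements, any two of which cover a common element. The tops of the three resulting diamonds are distinct by (D2), and any two of them again cover a common element. Repeating this gives arbitrarily long chains, which is impossible. So nothing is covered by three elements, and (a) holds for diamonds. Let $[v,u]$ be long with inner pair $a,b$, and suppose $y\ne a$ covers $v$. Some $z$ covers both $a$ and $y$, and $z\in[a,b]$ by induction. Hence $y\in[v,u]$.

(b) Two $d$-intervals with maximum $u$ have the same inner pair, by (D2) and induction. After $u$ is deleted, (D3) shows that they have the same minimum.

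(c) Suppose $[v,u']$ is a $d$-interval with $u'\ne u$. By (a) and induction, it has the same inner pair $a,b$ as $[v,u]$. If both are diamonds, then $\{a,u,u'\}$ and $\{b,u,u'\}$ violate (D3). Otherwise $u$ and $u'$ cover $b$ and nothing else. Let $b=w_0\gtrdot\dots\gtrdot w_s$ be the neck of $[a,b]$. We build $d$-intervals $K_i$ with sides $u,u'$ and tail $w_0,\dots,w_i$, starting with the diamond $K_0$ given by (D1). By (D2), only the element $w_i$ of $K_i$ can cover something outside $K_i$. So $K_i\cup\{w\}$ is a $d^-$-set for every $w\lessdot w_i$. For $i<s$, take $w=w_{i+1}$ and apply (D1) to get $K_{i+1}$. For $i=s$, either side of $[a,b]$ can serve as $w$, which violates (D3).
\end{proof}

Part (b) makes the following recursion unambiguous.

\begin{definition}\label{def:hook}
Let $\cP$ be $d$-complete. If $p$ is not a top, its \emph{hook length} is $h_\cP(p):=\#\{q\mid q\le p\}$. If $[v,u]$ is a $d$-interval with sides $y,y'$, then $h_\cP(u):=h_\cP(y)+h_\cP(y')-h_\cP(v)$.
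\end{definition}

\section{Folding and Gaussian elimination}\label{sec:det}

Let $\cP$ be any poset, partitioned into \emph{blocks} $B_0,\dots,B_k$. Assume that the Hasse diagram has exactly one edge between $B_{i-1}$ and $B_i$ for $1\le i\le k$, and no other edges between different blocks. These $k$ edges are the \emph{folds}. They lie on no cycle, so reversing any of them again gives a Hasse diagram. For $i\le j$, let $\cP_{i,j}$ be the poset obtained by reversing all folds and restricting to $B_i\cup\dots\cup B_j$.

\begin{lemma}[{cf.\ \cite[Section 3]{GGMM}}]\label{lem:det}
Let $M=(M_{i,j})_{0\le i,j\le k}$ have entries $M_{i,j}=\eb(\cP_{i,j})$ for $i\le j$, $M_{i,i-1}=1$, and $0$ elsewhere. Then $\det M=\eb(\cP)$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k\ge1$, let $M'$ be the matrix of the same poset $\cP$ with blocks $B_0\cup B_1,B_2,\dots,B_k$. For $j\ge1$, random labels preserve order on both $\cP_{0,0}$ and $\cP_{1,j}$ with probability $M_{0,0}M_{1,j}$. Splitting this event according to which end of the first fold has the larger label gives
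\begin{equation}\label{eq:split}
M_{0,0}M_{1,j}=M_{0,j}+M'_{0,j-1}.
\end{equation}
Replace the first two rows $R_0,R_1$ of $M$ by $R_1$ and $M_{0,0}R_1-R_0$. This preserves the determinant and yields $\left(\begin{smallmatrix}1&*\\0&M'\end{smallmatrix}\right)$. By induction, $\det M=\det M'=\eb(\cP)$.
\end{proof}

\section{The hook-length formula for \texorpdfstring{$d$}{d}-complete posets}\label{sec:hook}

Throughout this section, $\cP$ is $d$-complete.

\subsection{Deleting a minimal element}

Fix a minimal element $m$. Its \emph{diagonal} $D$ is the longest sequence $m=m_0<m_1<\dots<m_r$ in which each $[m_{i-1},m_i]$ is a $d$-interval. Let $a_i,b_i$ be the inner pair of $[m_{i-1},m_i]$. By Lemma~\ref{lem:local}, $D$ contains both ends of any $d$-interval or neither. The poset $\cP':=\cP\setminus\{m\}$ inherits (D1)--(D3), and its $d$-intervals are those of $\cP$ other than $[m_0,m_1]$.

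Let $N$ be the set of neighbors of elements of $D$ in the Hasse diagram. At most one element covers $m_r$, since $m_r$ is not the minimum of a diamond. So (D2) and Lemma~\ref{lem:local}(a) give
\begin{equation}\label{eq:N}
N=\{a_1,b_1,\dots,a_r,b_r\}\cup\{\text{the element covering $m_r$, if there is one}\}.
\end{equation}
The listed elements are distinct and lie outside $D$, because $a_i$ and $b_i$ are strictly between $m_{i-1}$ and $m_i$.

\begin{lemma}\label{lem:N}
If $[v,u]$ is a $d$-interval, then $v\in N$ if and only if $u\in N$.
\end{lemma}

\begin{proof}
If the inner pair $a,b$ meets $D$, then $v,u\in N$; in the long case, use that $a\in D$ if and only if $b\in D$. So assume that no element of $D$ covers $v$ or is covered by $u$.

Suppose $m_i\lessdot v$. Then $v$ is the only element covering $m_i$, since otherwise it would be a side of a diamond $[m_i,m_{i+1}]$ and be covered by $m_{i+1}$. Thus $\{m_i\}\cup[v,u]$ is a $d^-$-set, and (D1) gives $u\lessdot m_{i+1}$.

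Conversely, suppose $u\lessdot m_i$, so that $i\ge1$. Since $u$ does not cover $m_{i-1}$, the interval $[m_{i-1},m_i]$ is long and $u=b_i$. Then $v=a_i$ by Lemma~\ref{lem:local}(b).
\end{proof}

\subsection{Additive functions and their weights}

\begin{definition}
A function $h\colon\cP\to\RR$ is \emph{additive} if $h(v)+h(u)=h(a)+h(b)$ for every $d$-interval $[v,u]$ with inner pair $a,b$. Its \emph{partial sums} $H$ and its \emph{weight} $x$ are defined recursively by
\begin{align*}
H(p)&:=h(p), & x(p)&:=h(p)-\sum_{q\lessdot p}H(q) &&\text{if $p$ is not a top,}\\
H(u)&:=h(u)+H(v), & x(u)&:=x(v) &&\text{if $[v,u]$ is a $d$-interval.}
\end{align*}
\end{definition}

\begin{example}\label{ex:additive}
The constant function $1$ is additive. So is $h_\cP$, because $h_\cP(v)+h_\cP(u)$ and $h_\cP(a)+h_\cP(b)$ both equal the sum of the hook lengths of the sides. On a single diamond, listed from bottom to top, $h=(1,1,1,1)$ has weight $(1,0,0,1)$, and $h_\cP=(1,2,2,3)$ has weight $(1,1,1,1)$.\exend
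\end{example}

\begin{lemma}\label{lem:weight}
Let $h$ be additive with weight $x$, and put $c:=h(m)$, so that $x=c$ on $D$. The restriction of $h$ to $\cP'$ is additive, and its weight is
\[
x'(p)=\begin{cases}-c&\text{if } p\in D\setminus\{m\},\\ x(p)+c&\text{if } p\in N,\\ x(p)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Additivity is clear. Each side of the formula takes equal values at the two ends of any $d$-interval of $\cP'$, the right side by Lemma~\ref{lem:N}. So we may assume that $p$ is not a top of $\cP'$. Then either $p$ is not a top of $\cP$, or $p=m_1$. Write $H'$ for the partial sums in $\cP'$.

Suppose $p$ is not a top of $\cP$. With the convention $H'(m)=0$, the difference $H-H'$ is $c$ on $D$ and $0$ elsewhere. Since $D$ is a chain, $x'(p)-x(p)$ is $c$ if $p$ covers an element of $D$, and $0$ otherwise. This agrees with the formula, because by \eqref{eq:N} a member of $N$ that covers no element of $D$ is a top $b_i$.

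Suppose $p=m_1$. Recall that an element covering $m$ is not a top. If $[m,m_1]$ is a diamond, then $m_1$ covers only $a_1$ and $b_1$, where $H'=h$. If it is long, then $m_1$ covers only $b_1$, and $H'(b_1)=h(b_1)+h(a_1)$. In both cases $x'(m_1)=h(m_1)-h(a_1)-h(b_1)=-c$.
\end{proof}

\subsection{Product formula}

Let $C(\cP)$ be the cone of order-reversing maps $f\colon\cP\to\RR_{\ge0}$.

\begin{proposition}\label{prop:Phi}
There is a piecewise-linear, volume-preserving bijection $\Phi\colon C(\cP)\to\RR_{\ge0}^{\cP}$ with $\Phi(0)=0$ such that every additive function $h$ and its weight $x$ satisfy
\begin{equation}\label{eq:pairing}
\sum_{p\in\cP}x(p)f(p)=\sum_{p\in\cP}h(p)\,(\Phi f)(p)\qquad\text{for all } f\in C(\cP).
\end{equation}
Moreover,
\begin{equation}\label{eq:ideal}
\sum_{q\le p}x(q)=h(p)\qquad\text{whenever $p$ is not a top.}
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $\#\cP$, the empty poset being trivial. Keep the notation above, and let $\Phi'$ be the map for $\cP'$.

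\emph{The map.} Let $\alpha_i$ be the maximum of $f$ over the elements covering $m_i$, or $0$ if there are none. For $i\ge1$, let $\beta_i$ be the minimum of $f$ over the elements covered by $m_i$. These numbers depend only on the values of $f$ outside $D$. The defining inequalities of $C(\cP)$ that involve $D$ are
\[
\alpha_0\le f(m)\qquad\text{and}\qquad \alpha_i\le f(m_i)\le\beta_i\quad(1\le i\le r),
\]
and $C(\cP')$ is obtained by dropping the coordinate $f(m)$ and the first inequality. Put
\[
t:=f(m)-\alpha_0,\qquad f'(m_i):=\alpha_i+\beta_i-f(m_i)\quad(1\le i\le r),\qquad f':=f\ \text{ outside } D.
\]
For fixed values outside $D$, this translates one coordinate and reflects each of the others within its interval. So $f\mapsto(f',t)$ is a volume-preserving bijection $C(\cP)\to C(\cP')\times\RR_{\ge0}$. Define $\Phi f$ to be $\Phi'f'$ on $\cP'$ and $t$ at $m$.

\emph{Proof of \eqref{eq:pairing}.} We have $\alpha_{i-1}+\beta_i=f(a_i)+f(b_i)$. Indeed, the two summands on the left are $f(a_i)$ and $f(b_i)$ in a long interval, and they are the larger and the smaller of these values in a diamond. By \eqref{eq:N},
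\[
\sum_{p\in D}f(p)=t+\sum_{p\in N}f'(p)-\sum_{p\in D\setminus\{m\}}f'(p).
\]
Multiply by $c$ and add $\sum_{p\notin D}x(p)f(p)$. By Lemma~\ref{lem:weight}, the result is $\sum_{\cP}xf=h(m)\,t+\sum_{\cP'}x'f'$. Now \eqref{eq:pairing} follows by induction.

\emph{Proof of \eqref{eq:ideal}.} The case $p=m$ is clear, so assume $p\notin D$, and let $I:=\{q\mid q\le p\}$. If $m\notin I$, then $I$ misses $D\cup N$, so $x=x'$ on $I$ and induction applies. Otherwise $I\cap D=\{m_0,\dots,m_i\}$ for some $i$. Induction and Lemma~\ref{lem:weight} give
\begin{equation}\label{eq:error}
h(p)=\sum_{q\in I\setminus\{m\}}x'(q)=\sum_{q\in I}x(q)+\varepsilon\,h(m),\qquad\text{where }\ \varepsilon:=\#(I\cap N)-(2i+1).
\end{equation}
The set $I$ contains $a_1,b_1,\dots,a_i,b_i$, and it contains an element covering $m_i$ because $m_i<p$. Hence $\varepsilon\ge0$.

The integer $\varepsilon$ does not depend on $h$, so we may compute it by taking $h\equiv1$. The indicator function $\mathbf 1_I$ is a nonzero point of $C(\cP)$, so $\Phi\mathbf 1_I$ is nonzero and nonnegative. For this choice of $h$, equations \eqref{eq:error} and \eqref{eq:pairing} give
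\[
1-\varepsilon=\sum_{q\in I}x(q)=\sum_{q\in\cP}(\Phi\mathbf 1_I)(q)>0.
\]
Therefore $\varepsilon=0$, and \eqref{eq:error} becomes \eqref{eq:ideal} for every additive $h$.
\end{proof}

\begin{theorem}[Peterson--Proctor \cite{Pro14}]\label{thm:hook}
If $\cP$ is $d$-complete, then $\eb(\cP)=1/\prod_{p\in\cP}h_\cP(p)$.
\end{theorem}

\begin{proof}
The weight $x$ of $h_\cP$ is identically $1$, by induction upward through $\cP$. At a top, $x$ repeats an earlier value. At any other $p$, equation \eqref{eq:ideal} reads $\sum_{q\le p}x(q)=\#\{q\mid q\le p\}$. Using exponentially distributed labels and then \eqref{eq:pairing}, we get
\[
\eb(\cP)=\int_{C(\cP)}\exp\Bigl(-\sum_{p\in\cP}f(p)\Bigr)\,df=\prod_{p\in\cP}\int_0^\infty \exp\bigl(-h_\cP(p)\,t\bigr)\,dt.
\]
The left side is finite, so every $h_\cP(p)$ is positive and the factors are $1/h_\cP(p)$.
\end{proof}

\section{The determinant formula for mobile posets}\label{sec:mobile}

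An element $y$ of a $d$-complete poset is \emph{acyclic} if it is not a top and $\{q\mid q\ge y\}$ is a chain. (The second condition says that $y$ lies in the top tree.) A \emph{ribbon} is a poset whose Hasse diagram is a path $z_1,\dots,z_s$.

\begin{definition}[\cite{GGMM}]\label{def:mobile}
A \emph{mobile poset} is built from a ribbon and disjoint connected $d$-complete posets by adding cover relations as follows.
\begin{itemize}
\item[(i)] Each $z_i$ covers the maximal elements of any number of these posets.
\item[(ii)] At most one element $z_\ell$, the \emph{anchor}, is covered by an acyclic element of one further such poset $\cQ$.
\end{itemize}
If there is no anchor, put $\ell:=s$. The \emph{path folds} are the edges $z_{i+1}\lessdot z_i$ with $i<\ell$ and the edges $z_i\lessdot z_{i+1}$ with $i\ge\ell$.
\end{definition}

Deleting the $k$ path folds leaves components $B_0,\dots,B_k$, which we number along the ribbon. They are blocks in the sense of Section~\ref{sec:det}, and the resulting posets $\cP_{i,j}$ form the \emph{component array} of \cite{GGMM}.

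\begin{lemma}[{Proctor \cite[Proposition B]{Pro99a}}]\label{lem:slant}
Let $\cA$ and $\cB$ be disjoint $d$-complete posets, let $y$ be acyclic in $\cA$, and let $w$ be maximal in $\cB$. Adding the cover relation $w\lessdot y$ gives a $d$-complete poset $\cS$ in which the acyclic elements of $\cA$ remain acyclic.
\end{lemma}

\begin{proof}
Suppose that a $d$-interval or $d^-$-set $I$ of $\cS$ contains the new edge. Then $w$ is not in the tail of $I$, because the elements above $w$ form a chain. It is not a side, because the new edge lies on no cycle. So $w$ and $y$ are both in the neck, and $I\cap\cB$ contains a $d^-$-set with maximum $w$. By (D1) in $\cB$, this contradicts the maximality of $w$.

Since $\cA$ and $\cB$ are convex in $\cS$, it follows that the $d$-intervals and $d^-$-sets of $\cS$ are exactly those of $\cA$ and of $\cB$. This gives (D1) and (D3), and it gives (D2) because $y$ is not a top. Finally, no element of $\cA$ becomes a top or acquires a new element above it.
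\end{proof}

\begin{theorem}[Garver--Grosser--Matherne--Morales \cite{GGMM}]\label{thm:main}
Let $\cP$ be a mobile poset with $n$ elements and $k$ path folds. Then each $\cP_{i,j}$ is a connected $d$-complete poset, and
\[
e(\cP)=n!\cdot\det(M_{i,j})_{0\le i,j\le k},\qquad
M_{i,j}=\begin{cases}0&\text{if } j<i-1,\\ 1&\text{if } j=i-1,\\ 1/\prod_{p\in\cP_{i,j}}h_{\cP_{i,j}}(p)&\text{if } j\ge i.\end{cases}
\]
\end{theorem}

\begin{proof}
Reversing the path folds turns the ribbon into $z_1\lessdot\dots\lessdot z_\ell\gtrdot\dots\gtrdot z_s$. The segment of it that lies in $\cP_{i,j}$ is a rooted tree. It has no $d^-$-sets, so it is $d$-complete and all its elements are acyclic. To obtain $\cP_{i,j}$, attach the posets of Definition~\ref{def:mobile}(i) below this segment one at a time. If the segment contains the anchor, then the anchor is the maximum of the result, and we attach it below the given element of $\cQ$. By Lemma~\ref{lem:slant}, $\cP_{i,j}$ is a connected $d$-complete poset. Theorem~\ref{thm:hook} now gives $M_{i,j}=\eb(\cP_{i,j})$ for $i\le j$, and Lemma~\ref{lem:det} gives $\det M=e(\cP)/n!$.
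\end{proof}

\begin{example}
This poset is taken from \cite[Section 4]{GGMM}. Start with the ribbon $z_1\gtrdot z_2\lessdot z_3$, hang two single points below $z_2$, and anchor $z_2$ below another single point. Both edges of the ribbon are path folds, and the proof of Lemma~\ref{lem:det} undoes them in turn:
\[
\det\begin{pmatrix}1&\frac1{5\cdot4}&\frac1{6\cdot5}\\[3pt]1&\frac1{4\cdot3}&\frac1{5\cdot4}\\[3pt]0&1&1\end{pmatrix}
=\det\begin{pmatrix}\frac1{30}&\frac1{60}\\[3pt]1&1\end{pmatrix}=\frac1{60}.
\]
So $e(\cP)=6!/60=12$, which agrees with the direct count $2!\cdot3!$.\exend
\end{example}

\section{Final Remarks}\label{sec:final}

\subsection{Generating functions}

Section~\ref{sec:hook} also yields the multivariate form of the Peterson--Proctor formula. Let $x\colon\cP\to\RR_{>0}$ take equal values at the two ends of every $d$-interval. Define $h$ as in Definition~\ref{def:hook}, counting each element with weight $x$. Then $h$ is additive, and its weight is $x$ by \eqref{eq:ideal}. Since $\Phi$ and its inverse preserve integer points, \eqref{eq:pairing} gives
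\[
\sum_{f\in C(\cP)\cap\mathbb Z^{\cP}}q^{\sum_p x(p)f(p)}=\prod_{p\in\cP}\frac1{1-q^{h(p)}}\qquad(0<q<1).
\]
The $q$-analogues for labeled mobile posets in \cite[Section 5]{GGMM} are separate statements, which we do not treat.

\subsection{Related ideas}

Identity \eqref{eq:split} is the one-fold relation of \cite{GGMM}. The same relation underlies the determinants for one-dependent processes discussed by Borodin, Diaconis, and Fulman \cite[Section 4]{BDF}. The change from $x$ to $x'$ in Lemma~\ref{lem:weight} is a simple reflection, that is, a move of the numbers game. It was suggested by the description of hooks as roots in \cite{Pro14} and \cite[Section 2]{NO}. The word ``additive'' is borrowed from the analogous mesh condition on Auslander--Reiten quivers. None of these theories is used in the proofs.

\end{document}
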